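\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\domain}{dom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rq}{\mathcal{R}_q}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Convergence Rates\\ for Sparse $l^q$ Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grasmair, Haltmeier, and Scherzer have shown that Tikhonov regularization with an $l^q$ penalty,
$1 \le q \le 2$, recovers sparse solutions of non-linear operator equations at the rate
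$O(\delta^{1/q})$ in the noise level $\delta$. They treat $q>1$ and $q=1$ in separate theorems,
the second under an extra hypothesis on a subgradient. We give one short proof for all $q$,
based on placing a linear functional between the penalty and the linearized residual.
The extra hypothesis is not needed, and the rate holds in the weighted $l^q$ norm.
\end{abstract}

\section{Introduction}

Let $F(u) = v$ be an ill-posed equation on a Hilbert space $U$, and suppose that only data $v^\delta$
with $\norm{v^\delta - v} \le \delta$ are available. If the solution $u^\dagger$ is expected to have
few non-zero coefficients in an orthonormal basis $(\phi_i)_{i\in\N}$, one approximates it,
following~\cite{DauDefDeM04}, by a minimizer $u_\alpha^\delta$ of
\begin{equation}\label{eq:T}
\mathcal{T}(u) = \norm{F(u)-v^\delta}^p + \alpha\Rq(u)\,,
\qquad
\Rq(u) = \sum_{i\in\N} w_i\abs{\inner{\phi_i}{u}}^q\;.
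\end{equation}
For linear $F$, rates of order $\sqrt{\delta}$ were obtained by Lorenz~\cite{Lor08}.
The main result of Grasmair, Haltmeier, and Scherzer~\cite[Theorems~14 and~15]{GraHalSch08} is the rate
\[
\norm{u_\alpha^\delta-u^\dagger} = O(\delta^{1/q})\,,\qquad 1 \le q \le 2\,,
\]
for sparse $u^\dagger$ and non-linear $F$. It requires a source condition in the form of an
inequality and the finite basis injectivity property of~\cite{BreLor08}.
Several later proofs of such rates exist for linear operators. They start from a range
condition~\cite{Gra11,GraHalSch11,GraHalSch11b} or, for $q=1$, from full injectivity~\cite{FleGer18}.
\medskip

The proof in~\cite{GraHalSch08} has three parts. A general proposition derives rates from a variational
inequality for $\norm{u-u^\dagger}^r$. For $q>1$ this inequality is verified by computing the gradient
of $\Rq$ and estimating the Bregman distance term by term. For $q=1$ there is no gradient.
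A suitable subgradient is therefore postulated, and a second verification is carried out
with the gap between its coefficients and the weights.

We replace the three parts by one argument. The source condition implies that a convex function,
the increment of $\Rq$, lies above a concave one, a negative multiple of $\norm{F'(u^\dagger)\,\cdot\,}$.
Hence a linear functional fits between them (see Lemma~\ref{le:xi}), whether $\Rq$ is smooth or not.
Far out in the basis this functional is at most half of $\Rq$, and the rate follows from two
chains of inequalities (see Theorem~\ref{th:rates}). We need no formula for the subdifferential,
no intermediate variational inequality, and no additional hypothesis for $q=1$.
Beyond elementary estimates, the only tool is the separation of convex sets.
\smallskip

Several ingredients are taken from earlier work. The splitting of the error into a finite dimensional
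part, controlled by injectivity, and a tail, controlled by the penalty, is that
of~\cite{GraHalSch08}. The quantity that bounds the tail is the Bregman distance used by Burger and
Osher~\cite{BurOsh04}. The residual is estimated first, as in~\cite{HofMat12,FleGer18}.
Source conditions in inequality form go back to~\cite{HofKalPoeSch07}, and for smooth penalties they are
differentiated in~\cite{GraHalSch08,SchGraGroHalLen09}. For linear $F$, the conclusion of
Lemma~\ref{le:xi} is stated in~\cite[Remark~17]{GraHalSch08}; see also~\cite[Proposition~12.25]{Fle12}.
Our contribution is to apply separation after linearizing $F$, which makes a common proof possible.

\section{Notational Preliminaries}

Let $U$ be a real Hilbert space with orthonormal basis $(\phi_i)_{i\in\N}$, let $V$ be a real normed
space, and let $F\colon \domain(F)\subseteq U \to V$. In~\eqref{eq:T} we take $p \ge 1$,
$1 \le q \le 2$, and weights $w_i \ge w_{\min} > 0$. The functional $\Rq\colon U \to [0,\infty]$ is convex.
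Because the $l^2$ norm is dominated by the $l^q$ norm,
\begin{equation}\label{eq:norm}
w_{\min}\norm{z}^q \le \Rq(z) \qquad\text{for all } z \in U\;.
\end{equation}
By $u_\alpha^\delta$ we denote any minimizer of $\mathcal{T}$ over $\domain(F)$. Weak sequential
closedness of $F$ and reflexivity of $V$, which ensure its existence in~\cite{GraHalSch08}, play no
role in the rates. The following hypothesis is \cite[Assumption~13]{GraHalSch08}.

\begin{assumption}\label{as:main}
\mbox{}
\begin{enumerate}
\item The element $u^\dagger$ minimizes $\Rq$ among the solutions of $F(u)=v$, and only finitely many
  of its coefficients $\inner{\phi_i}{u^\dagger}$ are non-zero.
\item The G\^ateaux derivative $A := F'(u^\dagger)$ exists, and it is injective on the span of any
  finitely many $\phi_i$.
\item For some $\gamma_1,\gamma_2,\sigma > 0$ and $\rho > \Rq(u^\dagger)$, the inequality
  \begin{equation}\label{eq:source}
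  \Rq(u)-\Rq(u^\dagger) \ge \gamma_1\norm{F(u)-v-A(u-u^\dagger)} - \gamma_2\norm{F(u)-v}
  \end{equation}
  holds on the set $\mathcal{M} := \{u\in\domain(F) : \Rq(u)<\rho,\ \norm{F(u)-v}<\sigma\}$.
\end{enumerate}
\end{assumption}

G\^ateaux differentiability has its usual meaning: $A\colon U\to V$ is bounded and linear, and for each
$z\in U$ the quotient $(F(u^\dagger+tz)-v)/t$ is defined for small $t \ne 0$ and tends to $Az$ as $t\to0$.
We abbreviate
\[
f(z) := \Rq(u^\dagger+z)-\Rq(u^\dagger)\;.
\]

Finally we recall the sandwich form of the Hahn--Banach theorem:
\emph{If $f\colon U\to\R\cup\{\infty\}$ is convex, $g\colon U\to\R$ is concave and continuous,
$g \le f$, and $g(0)=f(0)=0$, then $g \le \inner{\xi}{\cdot} \le f$ for some $\xi\in U$.}
Indeed, the convex sets $\{(z,s): s<g(z)\}$ and $\{(z,s): s\ge f(z)\}$ in $U\times\R$ are non-empty and
disjoint, and the first is open. Thus a closed hyperplane separates them \cite[Theorem~1.6]{Bre11}.
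It contains the origin, which lies in the closure of both sets, and it is not vertical, since the first
set projects onto $U$. So it is the graph of the required functional.

\section{Convergence Rates for Sparse Solutions}

We first linearize the source condition.

\begin{lemma}\label{le:xi}
Under Assumption~\ref{as:main} there exists $\xi \in U$ such that
\begin{equation}\label{eq:xi}
-\gamma_2\norm{Az} \le \inner{\xi}{z} \le f(z) \qquad\text{for all } z \in U\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(z)<\infty$. Convexity gives $f(tz)\le tf(z)$ for $0<t\le1$, and $F(u^\dagger+tz)\to v$ as $t\to0$.
Hence $u^\dagger+tz\in\mathcal{M}$ for small $t>0$, and by~\eqref{eq:source}
\[
f(z) \ge \frac{f(tz)}{t} \ge -\gamma_2\,\frac{\norm{F(u^\dagger+tz)-v}}{t}
\longrightarrow -\gamma_2\norm{Az}\;.
\]
Now apply the sandwich theorem with $g(z) = -\gamma_2\norm{Az}$.
\end{proof}

The next result contains Theorems~14 and~15 of~\cite{GraHalSch08}. For $p=1$ the parameter $\alpha$
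does not tend to zero and has to be small, here as there (see Remark~\ref{re:p1}).

\begin{theorem}[$1\le q\le 2$]\label{th:rates}
Let Assumption~\ref{as:main} hold, let $\norm{v^\delta-v}\le\delta$, and choose
$c\,\delta^{p-1} \le \alpha \le C\delta^{p-1}$ with constants $C\ge c>0$.
If $p=1$, let $C$ be so small that $C\gamma_2<1$ and $C\,\Rq(u^\dagger)<\sigma$.
Then, as $\delta\to0$,
\[
\norm{u_\alpha^\delta-u^\dagger} = O(\delta^{1/q})
\qquad\text{and}\qquad
\Rq(u_\alpha^\delta-u^\dagger) = O(\delta)\,,
\]
with constants independent of the choice of $v^\delta$ and $u_\alpha^\delta$.
\end{theorem}

\begin{proof}
Put $h := u_\alpha^\delta-u^\dagger$ and $d := \norm{F(u_\alpha^\delta)-v^\delta}$.
From $\mathcal{T}(u_\alpha^\delta)\le\mathcal{T}(u^\dagger)$ we get
\begin{equation}\label{eq:min}
d^p + \alpha f(h) \le \delta^p\;.
\end{equation}
In particular $f(h)\le\delta/c$ and $d^p\le\delta^p+\alpha\Rq(u^\dagger)$, so that
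$u_\alpha^\delta\in\mathcal{M}$ for small $\delta$. Then~\eqref{eq:source} gives
$f(h)\ge-\gamma_2(d+\delta)$, and~\eqref{eq:min} yields $(d/\delta)^p \le 1 + C\gamma_2(d/\delta+1)$.
As $p>1$ or $C\gamma_2<1$, this forces $d=O(\delta)$. By~\eqref{eq:source} and the triangle inequality,
\begin{equation}\label{eq:Ah}
\gamma_1\norm{Ah} \le f(h) + (\gamma_1+\gamma_2)\norm{F(u_\alpha^\delta)-v} = O(\delta)\;.
\end{equation}

Take $\xi$ from Lemma~\ref{le:xi} and fix $N$ so large that all $i>N$ satisfy
\[
\inner{\phi_i}{u^\dagger}=0
\qquad\text{and}\qquad
\inner{\xi}{t\phi_i} \le \tfrac12 w_i\abs{t}^q \quad\text{for all } t\in\R\;.
\]
For $q=1$ this is possible because $\inner{\xi}{\phi_i}\to0$. For $q>1$ it is possible because, outside
the support of $u^\dagger$, the bound $\inner{\xi}{t\phi_i}\le f(t\phi_i) = w_i\abs{t}^q$ implies
$\inner{\xi}{\phi_i}=0$.

Write $h=x+y$ with $x \in W := \Span\{\phi_1,\dots,\phi_N\}$ and $y\perp W$.
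By the choice of $N$ we have $f(h)=f(x)+\Rq(y)$ and $\inner{\xi}{y}\le\frac12\Rq(y)$.
Using the upper bound in~\eqref{eq:xi} at $x$ and the lower bound at $h$, we obtain
\begin{equation}\label{eq:tail}
\tfrac12\Rq(y) \le f(h)-f(x)-\inner{\xi}{y} \le f(h)-\inner{\xi}{h} \le f(h)+\gamma_2\norm{Ah} = O(\delta)\;.
\end{equation}
Thus $\norm{y}=O(\delta^{1/q})$ by~\eqref{eq:norm}. Since $A$ is injective on the finite dimensional
space $W$, there is $K>0$ with $\norm{z}\le K\norm{Az}$ for all $z\in W$. Therefore
\begin{equation}\label{eq:head}
\norm{h} \le K\norm{Ax}+\norm{y} \le K\norm{Ah} + (1+K\norm{A})\norm{y} = O(\delta^{1/q})\;.
\end{equation}
Finally, $\Rq(h) \le (w_1+\dots+w_N)\norm{h}^q+\Rq(y) = O(\delta)$.
\end{proof}

\section{Relations to Source Conditions}

The proof is now complete. The remarks below compare its hypotheses and conclusions
with those of~\cite{GraHalSch08}. In the first two, $u$ is an arbitrary element of $\mathcal{M}$, and
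\[
h := u-u^\dagger\,,\qquad E := f(h)+(\gamma_1+\gamma_2)\norm{F(u)-v}\;.
\]
As in~\eqref{eq:Ah}, we have $\gamma_1\norm{Ah}\le E$.

\begin{remark}
For $q=1$, Theorem~15 of~\cite{GraHalSch08} also assumes that some
$\xi\in\partial\mathcal{R}_1(u^\dagger)$ and $\gamma_3>0$ satisfy
\begin{equation}\label{eq:extra}
f(h) \ge -\gamma_3\inner{\xi}{h} - \gamma_2\norm{F(u)-v} \qquad\text{for all } u\in\mathcal{M}\;.
\end{equation}
This hypothesis is redundant. The element $\xi$ of Lemma~\ref{le:xi} is a subgradient at $u^\dagger$, and
$-\inner{\xi}{h}\le(\gamma_2/\gamma_1)E$. This is~\eqref{eq:extra} with $\gamma_3=\gamma_1/\gamma_2$
and with $\gamma_2$ increased to $\gamma_1+\gamma_2$, a change that preserves~\eqref{eq:source}.

If one does assume~\eqref{eq:extra}, then it provides the bound $-\inner{\xi}{h}\le O(\delta)$ needed
in~\eqref{eq:tail}, and Lemma~\ref{le:xi} can be skipped. The proof then uses of $A$ only boundedness,
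injectivity on $W$, and~\eqref{eq:source}. In particular it also applies when $u^\dagger$ lies on the
boundary of $\domain(F)$.
\end{remark}

\begin{remark}
The variational inequality established in~\cite{GraHalSch08} on the way to the rates is not lost.
The inequalities in~\eqref{eq:tail} and~\eqref{eq:head} hold for every $u\in\mathcal{M}$ and bound
$\norm{h}$ by a multiple of $E+E^{1/q}$. Since $0\le E\le\rho+(\gamma_1+\gamma_2)\sigma$, it follows that
$\beta_1\norm{h}^q\le E$ for some $\beta_1>0$. This is \cite[Assumption~1]{GraHalSch08} with $r=q$
and $\beta_2=\gamma_1+\gamma_2$.
\end{remark}

\begin{remark}\label{re:p1}
For $p=1$, the theorems in~\cite{GraHalSch08} rest on Proposition~8 there, which requires $\alpha$ to be
sufficiently small and $\alpha\beta_2<1$. We used $C\gamma_2<1$ only together with the bound
$f(u-u^\dagger)\ge-\gamma_2\norm{F(u)-v}$ on $\mathcal{M}$. So in this restriction $\gamma_2$ may be replaced
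by any constant for which that bound holds, and every admissible $\beta_2$ is such a constant.

A restriction of this kind cannot be avoided. Let $F$ be the identity on $U$, let $w_i=1$, and let
$u^\dagger=v=v^\delta=\phi_1$. Then Assumption~\ref{as:main} holds with $\gamma_2=q$.
If $\alpha\gamma_2>1$, then $\mathcal{T}((1-t)\phi_1)=t+\alpha(1-t)^q<\mathcal{T}(u^\dagger)$ for small $t>0$.
Hence $u^\dagger$ is not recovered even from exact data.
\end{remark}

\section{Conclusion}

The rate $O(\delta^{1/q})$ for sparse solutions follows from a single argument on the whole range
$1\le q\le2$. Minimality bounds the increment of the penalty and the linearized residual by $O(\delta)$.
A separating functional transfers this bound to the penalty of the tail of the error, and injectivity
controls the finitely many remaining coefficients. In particular, linear convergence for $q=1$
holds under the same hypotheses as the rates for $q>1$.

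\end{document}
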